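\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathscr{C}}
\newcommand{\isi}{\mathrm{ISI}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bsi}{\boldsymbol{\sigma}}

\begin{document}
\title{First-order optimal nanopore codes via next-symbol prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the adversarial nanopore channel, a $q$-ary string of length $n$ is read as a sequence of overlapping $\ell$-mers, and at most $t$ of these $\ell$-mers are then deleted or edited. Xie and Chen proved that, when $t$ is small relative to $\ell$, explicit codes achieve the first-order optimal redundancy $t\log_q n+\Theta(\log\log n)$. We give a short and self-contained proof. We predict that each $(t-1)$-mer is followed by the same symbol as on its previous occurrence, and replace the string by its sequence of prediction errors. Under this invertible transform the ambiguity of the channel becomes a deletion of at most $t$ zeros, which $t$ power sums correct. The resulting systematic code corrects $t$ deletions for $t\leq \ell/2$, the range recently reached by Ye and Ge. The same code corrects $t$ edits for $t\leq \ell/3$, which enlarges the previous range $t\leq\min\{(\ell-1)/4,(\ell+2)/6\}$.
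\end{abstract}

\section{Introduction}

A nanopore sequencer observes a DNA strand through a sliding window, so each reading depends on $\ell$ consecutive symbols. Readings may be lost, added or misread. This process has been studied under probabilistic models \cite{mao2018,mcbain2024} and under adversarial ones \cite{hulett2021,banerjee2024}. We work in the adversarial model of Xie and Chen \cite{xie2026}, where the readings are the $\ell$-mers themselves and at most $t$ of them are inserted, deleted or substituted. Synchronization errors in the closely related $\ell$-symbol read channel were considered in \cite{chee2020,chee2021}.

The main result of \cite[Theorems~9, 15 and~19]{xie2026} is that explicit codes attain the optimal redundancy to first order. Their codes have redundancy $t\log_q n+\Theta(\log\log n)$ and correct $t$ deletions if $t\leq\min\{(\ell-1)/2,(\ell+2)/3\}$, or $t$ edits if $t\leq\min\{(\ell-1)/4,(\ell+2)/6\}$, while every $t$-deletion-correcting code needs redundancy $t\log_q n-O(1)$. The starting observation is that any error which the overlaps cannot repair changes the length of a periodic substring. The proof then tracks certain maximal periodic substrings, called check patterns. It uses the Fine--Wilf theorem \cite{fine1965} to show that these can be matched between input and output, protects their lengths with a Sidon set and an auxiliary deletion code, and treats separately the pattern that may be cut at the end of the message.

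Ye and Ge \cite{ye2026} extended the deletion result to $t\leq\ell/2$. They refined the check patterns, showed that their number, order and least periods are preserved, and replaced the Sidon set by power sums. This gives redundancy $t\log_q n+O(1)$, or an additional $O(\log\log n)$ with an efficient encoder. In both works the core of the argument is the correspondence between check patterns.

No such correspondence is needed when a single period $d$ is involved. The derivative $x_i-x_{i-d}$ turns the insertion or removal of a period into the insertion or removal of $d$ zeros, a fact used for tandem duplications in \cite{jain2017,kovacevic2018}. Insertions and deletions of zeros form a classical coding problem \cite{levenshtein1965,dolecek2010,tallini2023}. The obstacle in the nanopore channel is that all periods $1,\ldots,t$ can occur.

\indent{\em Our contributions.}
We show that one transform handles all these periods at once (Lemma~\ref{le:period}). It subtracts from each symbol the symbol that most recently followed the same $t-1$ symbols. The reason it works is that, in a string of period $d\leq t$, any $d$ consecutive symbols have the same sum, so each symbol is determined by the $t-1$ before it. With this lemma we never have to locate periodic substrings or compare them with one another. The proof uses no check patterns, Fine--Wilf theorem, Sidon sets or auxiliary deletion codes. Its only outside ingredients are Newton's identities, Bertrand's postulate and, for the converse, the Chernoff bound.

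We obtain one explicit systematic code of redundancy $t\log_q n+\Theta(\log\log n)$ that corrects $t$ deletions if $t\leq\ell/2$ (Theorem~\ref{thm:del}) and $t$ edits if $t\leq\ell/3$ (Theorem~\ref{thm:edit}). These ranges contain those of \cite{xie2026}. Together with the converse (Theorem~\ref{thm:ub}), this proves the main result of that paper in full.

The predictor is an old device from data compression \cite{raita1987,rand1996}. To our knowledge, what is new is its use to reduce this channel to deletions of zeros. Gaps, and the link between two gaps and a period, come from \cite{xie2026}. Power sums are used for zero errors in \cite{dolecek2010} and for the present channel in \cite{ye2026}. Protecting a checksum by a second, repeated checksum is standard; see, e.g., \cite{brakensiek2018}.

\indent{\em Paper outline.}
Section~\ref{sec:model} describes the channel and reduces its ambiguity to deletions of zeros. Section~\ref{sec:del} contains the converse, the code and the deletion decoder. Section~\ref{sec:edit} treats edits, and Section~\ref{sec:re} lists some remaining questions.

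\section{Channel model and structural results}\label{sec:model}

The integers $q,\ell\geq2$ and $t\geq1$ are constants, and we identify the alphabet $\Sigma_q$ with $\mathbb{Z}_q$. Juxtaposition of strings denotes concatenation. Fix two known adapters $\mathbf{a},\mathbf{b}\in\Sigma_q^\ell$. A string $\mathbf{x}\in\Sigma_q^n$ enters the channel as $\tilde{\mathbf{x}}:=\mathbf{a}\mathbf{x}\mathbf{b}$ and is mapped to the sequence
\[
\isi_\ell(\tilde{\mathbf{x}})=(\mathbf{s}_0,\ldots,\mathbf{s}_{n+\ell})
\]
of its length-$\ell$ substrings, or $\ell$-mers. An adversary then makes at most $t$ edits, each of which inserts, deletes or substitutes one $\ell$-mer. As in \cite{xie2026}, the end terms $\mathbf{s}_0=\mathbf{a}$ and $\mathbf{s}_{n+\ell}=\mathbf{b}$ are not edited, and all insertions lie between them. A code $\cC\subset\Sigma_q^n$ is \emph{$t$-edit-correcting} if no two codewords can produce the same output. It is \emph{$t$-deletion-correcting} if this holds when only deletions are allowed. Its redundancy is $n-\log_q|\cC|$.

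Write $\mathbf{z}[g]$ for the length-$g$ suffix of an $\ell$-mer $\mathbf{z}$. An integer $g\in\{1,\ldots,\ell\}$ is a \emph{gap} from $\mathbf{z}$ to $\mathbf{z}'$ if the last $\ell-g$ symbols of $\mathbf{z}$ are the first $\ell-g$ symbols of $\mathbf{z}'$. Equivalently, $\mathbf{z}\,\mathbf{z}'[g]$ ends in $\mathbf{z}'$. A \emph{gap vector} for a sequence of $\ell$-mers $\mathbf{z}_0^N=(\mathbf{z}_0,\ldots,\mathbf{z}_N)$ is a vector $\mathbf{g}=(g_1,\ldots,g_N)$ in which $g_j$ is a gap from $\mathbf{z}_{j-1}$ to $\mathbf{z}_j$. It spells the string
\[
\psi_{\mathbf{g}}(\mathbf{z}_0^N):=\mathbf{z}_0\,\mathbf{z}_1[g_1]\cdots\mathbf{z}_N[g_N].
\]
By induction, the prefix $\mathbf{z}_0\,\mathbf{z}_1[g_1]\cdots\mathbf{z}_j[g_j]$ ends in $\mathbf{z}_j$.

If $\mathbf{z}_j=\mathbf{s}_{i_j}$ with $0=i_0<\cdots<i_N=n+\ell$, we call the differences $g_j=i_j-i_{j-1}$ the \emph{true gaps}. When they are all at most $\ell$, they form a gap vector and $\psi_{\mathbf{g}}(\mathbf{z}_0^N)=\tilde{\mathbf{x}}$. Thus a decoder only has to choose between gap vectors. The following transform makes the effect of this choice easy to describe.

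\begin{definition}[Residual string]\label{def:res}
The \emph{predictor} stores a context $\mathbf{c}\in\Sigma_q^{t-1}$ and a table $T\colon\Sigma_q^{t-1}\to\Sigma_q$, both initially all zero. On reading a symbol $w$, it outputs $w-T(\mathbf{c})$, sets $T(\mathbf{c}):=w$, and replaces $\mathbf{c}$ by the last $t-1$ symbols of $\mathbf{c}w$. Its output on a string $\mathbf{w}$ is the \emph{residual string} $\Delta(\mathbf{w})$.
\end{definition}

In every state of the predictor, the output symbol determines the input symbol. Hence $\Delta$ is a length-preserving bijection, and both $\Delta$ and $\Delta^{-1}$ are computed from left to right in linear time. For $t=1$ the context is empty and $\Delta$ is the usual derivative.

A string $w_1\cdots w_M$ has \emph{period} $d$ if $w_i=w_{i-d}$ for $d<i\leq M$.

\begin{lemma}\label{le:period}
Suppose that $\mathbf{u}\mathbf{v}$ has period $d=|\mathbf{v}|$, where $1\leq d\leq t$ and $|\mathbf{u}|\geq d+t-1$. For all strings $\bal,\bbe$, the string $\Delta(\bal\mathbf{u}\bbe)$ is obtained from $\Delta(\bal\mathbf{u}\mathbf{v}\bbe)$ by deleting $d$ zeros.
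\end{lemma}

\begin{proof}
Write $\mathbf{u}\mathbf{v}=w_1\cdots w_M$. Any $d$ consecutive symbols of this string have the same sum $S$. For $i\geq t$, the symbol $w_i$ is read in the context $w_{i-t+1}\cdots w_{i-1}$, and this context determines it, because $d\leq t$ and
\[
w_i=S-(w_{i-d+1}+\cdots+w_{i-1}).
\]
Now let $w_i$ belong to $\mathbf{v}$. Then $i-d\geq t$, and $w_{i-d}$ is read in the same context as $w_i$. So the table entry for this context was last written at some position $i'$ with $t\leq i'<i$, and the value written was $w_{i'}=w_i$.

Therefore, while reading $\mathbf{v}$, the predictor outputs $d$ zeros and its table does not change. Its context also returns to its former value, since $\mathbf{u}\mathbf{v}$ ends in $\mathbf{u}$. The predictor thus starts reading $\bbe$ in the same state for both strings.
\end{proof}

\begin{lemma}\label{le:gaps}
Let $\mathbf{g},\mathbf{h}$ be gap vectors for $\mathbf{z}_0^N$ such that $h_j\leq g_j\leq\ell-t+1$ for all $j$ and $\tau:=\sum_j(g_j-h_j)\leq t$. Then $\Delta(\psi_{\mathbf{h}}(\mathbf{z}_0^N))$ is obtained from $\Delta(\psi_{\mathbf{g}}(\mathbf{z}_0^N))$ by deleting $\tau$ zeros.
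\end{lemma}

\begin{proof}
Changing one coordinate at a time, we may assume that $\mathbf{g}$ and $\mathbf{h}$ differ only in coordinate $j$. Put $d=g_j-h_j$ and write
\[
\mathbf{z}_j=\mathbf{u}\,\mathbf{z}_j[h_j],\qquad \mathbf{z}_j[g_j]=\mathbf{v}\,\mathbf{z}_j[h_j].
\]
Then $|\mathbf{v}|=d\leq t$ and $|\mathbf{u}|=\ell-g_j+d\geq d+t-1$. Since $h_j$ is a gap, $\mathbf{z}_{j-1}$ ends in $\mathbf{u}$, so the two spelled strings have the form $\bal\mathbf{u}\bbe$ and $\bal\mathbf{u}\mathbf{v}\bbe$. Since $g_j$ is a gap, $\mathbf{z}_{j-1}\mathbf{v}\,\mathbf{z}_j[h_j]$ ends in $\mathbf{u}\,\mathbf{z}_j[h_j]$. Hence $\mathbf{u}\mathbf{v}$ ends in $\mathbf{u}$, which means that it has period $d$. Now apply Lemma~\ref{le:period}.
\end{proof}

\begin{example}
Let $q=\ell=4$, $t=2$ and $\tilde{\mathbf{x}}=0123\;121213\;3210$. If the $\ell$-mers $1212$ and $2121$ are deleted, then $3121$ is followed by $1213$. The true gap between them is $3$, but $1$ is also a gap, and choosing it spells $0123\;1213\;3210$. The two residual strings differ by two zeros:
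\begin{align*}
\Delta(0123\;121\underline{21}3\;3210)&=0123\;102\underline{00}1\;2301,\\
\Delta(0123\;1213\;3210)&=0123\;1021\;2301.
\end{align*}
\end{example}

\section{Deletion-correcting codes}\label{sec:del}

\subsection{An upper bound on the code size}

We begin with the converse \cite[Theorem~9]{xie2026}. The proof is the run-counting argument of \cite{levenshtein1966,xie2026}. Counting runs in disjoint blocks makes the relevant events independent, so Janson's inequality is not needed.

\begin{theorem}\label{thm:ub}
Every $t$-deletion-correcting code $\cC\subset\Sigma_q^n$, and hence every $t$-edit-correcting code, has size $O(q^nn^{-t})$. Its redundancy is therefore at least $t\log_q n-O(1)$.
\end{theorem}

\begin{proof}
Cut $\mathbf{x}$ into $\lfloor n/(\ell+1)\rfloor$ blocks of length $\ell+1$ and a remainder, and let $X(\mathbf{x})$ count the blocks equal to $0^\ell1$. Deleting the $\ell$-mer $0^\ell$ of such a block gives the $\ell$-mer sequence of the string with one of these zeros removed. Doing so in $t$ blocks gives $\isi_\ell(\mathbf{a}\mathbf{y}\mathbf{b})$ for some $\mathbf{y}\in\Sigma_q^{n-t}$. Different choices of blocks shorten different runs and no run disappears, so they give different strings $\mathbf{y}$. No $\mathbf{y}$ arises from two codewords, and thus
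\[
\sum_{\mathbf{x}\in\cC}\binom{X(\mathbf{x})}{t}\leq q^{n-t}.
\]
For uniform $\mathbf{x}\in\Sigma_q^n$, the variable $X$ is binomial with mean $\mu=\Theta(n)$, and the Chernoff bound gives $\Pr(X\leq\mu/2)\leq e^{-\mu/8}$. Consequently, for large $n$,
\[
|\cC|\leq q^{n-t}\Big/\binom{\lceil\mu/2\rceil}{t}+q^ne^{-\mu/8}=O(q^nn^{-t}).\qedhere
\]
\end{proof}

\subsection{Explicit construction based on power sums}

In view of Lemma~\ref{le:gaps}, we need to protect the residual string against deletions of zeros. For a string $\mathbf{e}=e_1\cdots e_L$, let the \emph{rank} $r_\nu$ be the number of nonzero symbols among $e_1,\ldots,e_\nu$. Given $1\leq i<j\leq L$ with $j-i\geq t$, let $p$ be the least prime larger than $2(j-i)$, and define the checksum
\[
H_{i,j}(\mathbf{e}):=\Big(\sum_{\nu=i}^{j}r_\nu^{\,s}\bmod p\Big)_{s=1,\ldots,t}.
\]
It depends only on $e_1\cdots e_j$. By Bertrand's postulate, $p\leq4(j-i)$. We write the checksum as a $q$-ary string of length $t\lceil\log_q p\rceil$, which is at least $t$ and equals $t\log_q(j-i)+O(1)$.

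\begin{lemma}\label{le:sums}
Let $\mathbf{f}$ be obtained from $\mathbf{e}$ by deleting at most $t$ zeros. Then $e_{i+1}\cdots e_j$ can be computed from $\mathbf{f}$, $i$, $j$ and $H_{i,j}(\mathbf{e})$ with $O(L)$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $r'_\nu$ be the ranks of $\mathbf{f}$. Deleting a zero removes its entry from the list of ranks and leaves the other entries unchanged. Moreover, $f_\nu$ comes from one of the positions $\nu,\ldots,\nu+t$ of $\mathbf{e}$. Hence the nonempty list $r'_i,\ldots,r'_{j-t}$ is the list $r_i,\ldots,r_j$ with exactly $t$ entries $\rho_1,\ldots,\rho_t$ missing.

Subtracting the power sums of the shorter list from the checksum gives $P_s=\sum_m\rho_m^s\bmod p$ for $s=1,\ldots,t$. Since $p>t$, Newton's identities
\[
E_0=1,\qquad sE_s=\sum_{m=1}^s(-1)^{m-1}E_{s-m}P_m
\]
give the elementary symmetric functions $E_1,\ldots,E_t$ of $\rho_1,\ldots,\rho_t$ over $\mathbb{F}_p$, and so the polynomial $\prod_m(Z-\rho_m)\in\mathbb{F}_p[Z]$. We find its roots, with multiplicities, by trying all elements of $\mathbb{F}_p$. These residues determine the integers $\rho_m$, because $|\rho_m-r'_i|\leq j-i<p/2$.

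Ranks are nondecreasing, so inserting the $\rho_m$ in sorted order restores $r_i,\ldots,r_j$. Finally, for $i<\nu\leq j$, the symbol $e_\nu$ is zero if $r_\nu=r_{\nu-1}$, and otherwise it is the $r_\nu$-th nonzero symbol of $\mathbf{f}$.
\end{proof}

The encoder extends the residual string of the message by a checksum, and then by a repeated checksum of that checksum.

\begin{construction}\label{con:code}
Let $k\geq t$. For a message $\mathbf{m}\in\Sigma_q^k$, compute
\[
\bsi_1=H_{\ell,\,\ell+k}\big(\Delta(\mathbf{a}\mathbf{m})\big),\qquad
\bsi_2=H_{\ell+k,\,\ell+k+|\bsi_1|}\big(\Delta(\mathbf{a}\mathbf{m})\,\bsi_1\big).
\]
Let $\mathrm{rep}(\bsi_2)$ be $\bsi_2$ with each symbol written $t+1$ times. The codeword of $\mathbf{m}$ is the unique string $\mathbf{x}$ such that
\begin{equation}\label{eq:code}
\Delta(\mathbf{a}\mathbf{x})=\Delta(\mathbf{a}\mathbf{m})\;\bsi_1\;\mathrm{rep}(\bsi_2).
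\end{equation}
The code $\cC$ consists of these $q^k$ codewords.
\end{construction}

\begin{remark}\label{re:red}
Since $\Delta^{-1}$ works from left to right, $\mathbf{x}$ begins with $\mathbf{m}$, so the code is systematic. Once the two primes are fixed, encoding takes $O(k)$ arithmetic operations. The lengths of $\bsi_1$ and $\bsi_2$ do not depend on $\mathbf{m}$, and the redundancy is
\[
n-k=|\bsi_1|+(t+1)|\bsi_2|=t\log_q n+t(t+1)\log_q\log_q n+O(1).
\]
Every large length $n$ can be reached by appending $O(1)$ zeros to the codewords, which affects none of the proofs below.
\end{remark}

\begin{proposition}\label{prop:zeros}
Let $\mathbf{x}\in\cC$, and let $\mathbf{f}$ be obtained from $\Delta(\tilde{\mathbf{x}})$ by deleting at most $t$ zeros. Then $\mathbf{x}$ can be computed from $\mathbf{f}$ with $O(n)$ arithmetic operations.
\end{proposition}

\begin{proof}
The string $\mathbf{e}=\Delta(\tilde{\mathbf{x}})$ begins with the right-hand side of \eqref{eq:code}. As $f_\nu\in\{e_\nu,\ldots,e_{\nu+t}\}$, reading $\mathbf{f}$ at the first position of each repetition block gives $\bsi_2$. Lemma~\ref{le:sums} recovers $\bsi_1$ from $\bsi_2$, and then $e_{\ell+1}\cdots e_{\ell+k}$ from $\bsi_1$. The first $\ell$ symbols of $\mathbf{e}$ form the known string $\Delta(\mathbf{a})$. We now have all of \eqref{eq:code} and can apply $\Delta^{-1}$.
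\end{proof}

\begin{theorem}\label{thm:del}
Assume $t\leq\ell/2$. The code of Construction~\ref{con:code} is $t$-deletion-correcting, has redundancy $t\log_q n+\Theta(\log\log n)$, and can be decoded with $O(n)$ arithmetic operations.
\end{theorem}

\begin{proof}
Let $\mathbf{z}_0^N$ be the channel output and $\mathbf{g}$ its vector of true gaps. Then $\sum_j(g_j-1)\leq t$, so $g_j\leq t+1\leq\ell-t+1$. The decoder takes $h_j$ to be the smallest gap from $\mathbf{z}_{j-1}$ to $\mathbf{z}_j$, so that $1\leq h_j\leq g_j$, and computes $\mathbf{f}=\Delta(\psi_{\mathbf{h}}(\mathbf{z}_0^N))$. By Lemma~\ref{le:gaps}, $\mathbf{f}$ is obtained from $\Delta(\tilde{\mathbf{x}})$ by deleting at most $t$ zeros. Proposition~\ref{prop:zeros} now recovers $\mathbf{x}$. The redundancy was computed in Remark~\ref{re:red}.
\end{proof}

\section{Edit-correcting codes}\label{sec:edit}

The same code also corrects edits. Two confusable inputs may be $2t$ edits apart, but they have equal length, so their residual strings need to lose only $t$ zeros each in order to coincide.

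\begin{theorem}\label{thm:edit}
Assume $t\leq\ell/3$. The code of Construction~\ref{con:code} is $t$-edit-correcting and has redundancy $t\log_q n+\Theta(\log\log n)$.
\end{theorem}

\begin{proof}
Suppose that $\mathbf{x},\mathbf{x}'\in\cC$ can produce the same output. Performing the edits made for $\mathbf{x}$ and then undoing those made for $\mathbf{x}'$ turns $\isi_\ell(\tilde{\mathbf{x}})$ into $\isi_\ell(\tilde{\mathbf{x}}')$ with at most $2t$ edits. The untouched $\ell$-mers form a common subsequence $\mathbf{z}_0^N$ that includes both end terms. Let $\mathbf{g}$ and $\mathbf{g}'$ be its true gaps in the two sequences, and let $\tau_j$ be the number of edits made between $\mathbf{z}_{j-1}$ and $\mathbf{z}_j$.

These $\tau_j$ edits replace $g_j-1$ old $\ell$-mers by $g'_j-1$ new ones. Each edit removes at most one $\ell$-mer and creates at most one, so
\[
1\leq g_j,\,g'_j\leq\tau_j+1\leq2t+1\leq\ell-t+1.
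\]
In particular, $\mathbf{g}$ and $\mathbf{g}'$ are gap vectors spelling $\tilde{\mathbf{x}}$ and $\tilde{\mathbf{x}}'$, and $|g_j-g'_j|\leq\tau_j$. Define a third gap vector by $h_j=\min\{g_j,g'_j\}$. Since $\sum_jg_j=\sum_jg'_j=n+\ell$, we have
\[
\sum_j(g_j-h_j)=\sum_j(g'_j-h_j)=\frac12\sum_j|g_j-g'_j|\leq t.
\]
By Lemma~\ref{le:gaps}, the single string $\Delta(\psi_{\mathbf{h}}(\mathbf{z}_0^N))$ is obtained from each of $\Delta(\tilde{\mathbf{x}})$ and $\Delta(\tilde{\mathbf{x}}')$ by deleting at most $t$ zeros. Proposition~\ref{prop:zeros} gives $\mathbf{x}=\mathbf{x}'$.
\end{proof}

\begin{remark}
The enumeration decoder of \cite{xie2026} applies to this code. Discard at most $t$ interior $\ell$-mers of the output in each of the $O(n^t)$ possible ways, and run the decoder of Theorem~\ref{thm:del}. Accept the result if it is a codeword that can produce the received sequence, which is a linear-time test for fixed $t$. Discarding exactly the inserted and substituted $\ell$-mers yields the transmitted codeword, and Theorem~\ref{thm:edit} shows that no other codeword is accepted. Decoding thus takes $O(n^{t+1})$ operations.
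\end{remark}

\begin{remark}
The $\log\log n$ term disappears if the checksum is fixed in advance instead of being appended. For a fixed $\bsi$, the code
\[
\cC_{\bsi}=\{\mathbf{x}\in\Sigma_q^n: H_{\ell,\,\ell+n}(\Delta(\mathbf{a}\mathbf{x}))=\bsi\}
\]
satisfies Proposition~\ref{prop:zeros} by one application of Lemma~\ref{le:sums}. Hence it corrects $t$ deletions for $t\leq\ell/2$ and $t$ edits for $t\leq\ell/3$, by the same proofs. The checksum takes at most $(4n)^t$ values, so the largest $\cC_{\bsi}$ has redundancy at most $t\log_q(4n)$. By Theorem~\ref{thm:ub}, the optimal redundancy is therefore $t\log_q n+O(1)$ in both ranges. For deletions this was shown in \cite{ye2026}.

This code also has a polynomial-time encoder. The checksum is computed by a scan whose state (position, predictor state, rank and partial sums) takes $O(n^{t+2})$ values. Dynamic programming therefore counts the words of each $\cC_{\bsi}$ with any given prefix. These counts suffice to select the largest $\cC_{\bsi}$ and to index its words in lexicographic order \cite{cover1973}.
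\end{remark}

\section{Concluding remarks}\label{sec:re}

Once a string is replaced by its prediction errors, the periodic ambiguity of the nanopore channel becomes a deletion of zeros, and first-order optimal codes follow from a power-sum checksum. The window length enters the argument only through the inequality $g_j\leq\ell-t+1$ of Lemma~\ref{le:gaps}. The true gaps are at most $t+1$ for deletions and at most $2t+1$ for edits, which accounts for the two ranges.

Our proof does not cover deletions with $t>\ell/2$, where Ye and Ge \cite{ye2026} have results for $\ell=2t-1$ and for some small parameters. It would be interesting to know whether a different predictor reaches this regime. It would also be useful to have a linear-time encoder with redundancy $t\log_q n+O(1)$.

\end{document}
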